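\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\loc}{\mathrm{loc}}

\title{Tame Galois Groups, Two Characters and Cohomological Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime and $K$ a number field with $\zeta_p\notin K$.
Feuerpfeil, Hamza and Lim showed that, under a splitting condition, a tame
pro-$p$ Galois group over $K$ acquires cohomological dimension~$2$ once
ramification is allowed at $2+2d'_K$ well-chosen further primes. Here $d'_K$
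is the unit rank of $K$ plus the $p$-rank of its class group.

We give a short proof of this theorem, based on two characters with
complementary local behavior. It uses no linking numbers, Koch-type
presentations or theory of mild groups. It also shows that the splitting
condition can be dropped.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context}
Throughout, $p$ is an odd prime, $K$ is a number field, and primes of $K$ are
nonarchimedean. We call a prime \emph{tame} when its norm is $1$ modulo~$p$.
Given disjoint finite sets of primes $S$ and $T$, with $S$ tame, we write
$G_{K,S}^T$ for the Galois group of the largest pro-$p$ extension of $K$ in
which only primes of $S$ ramify and all primes of $T$ split completely.
Cohomology has coefficients in $\F_p$. We put $h^i(G)=\dim H^i(G)$ and call
$h^2(G)-h^1(G)$ the \emph{deficiency} of~$G$.

The first groups $G_{\Q,S}^\emptyset$ of cohomological dimension $2$ were found
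by Labute~\cite{Labute}, through his theory of mild pro-$p$ groups. He also
showed that this dimension can be reached by doubling the size of $S$.
Schmidt~\cite{Schmidt07,Schmidt10} restated Labute's criterion in terms of cup
products, and proved that for any $K$ and $T$ it suffices to add finitely many
primes to $S$. Over $\Q$, Forr\'e and G\"artner~\cite{FG} showed in 2009 that two
additional primes are enough. Recently Feuerpfeil, Hamza and Lim~\cite{FHL}
obtained a bound independent of $S$ for every $K$ without a primitive $p$-th root
of unity $\zeta_p$. They describe the group by a Koch-type presentation, prove
that arbitrary linking data can be realized, and choose data and weights for
which the initial forms of the relations define the right-angled Artin algebra
of a bipartite graph. The theory of mild groups then applies.

\subsection*{Statement of the results}
From now on $\zeta_p\notin K$. Let $r_K$ be the rank of $\mathcal O_K^\times$,
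let $\cl_T(K)$ be the class group $\cl(K)$ modulo the classes of the primes in
$T$, and let $d_p$ denote the $p$-rank. Set
\[
 e_T=r_K+|T|+d_p\cl_T(K),\qquad d'_K=r_K+d_p\cl(K).
\]

\begin{Theorem}\label{main}
Let $T$ be any finite set of primes of $K$, and let $S_0$ be a finite set of at
least two tame primes outside $T$. There is a set $S_1$ of exactly $2+2e_T$ tame
primes outside $S_0\cup T$ such that $G_{K,S_0\cup S_1}^T$ has cohomological
dimension $2$ and deficiency $r_K+|T|$.
\end{Theorem}

Let $T_K$ be a set of primes whose classes form a basis of $\cl(K)/p$. Then
$|T_K|=d_p\cl(K)$ and $d_p\cl_{T_K}(K)=0$, so $e_{T_K}=e_\emptyset=d'_K$.
Taking $T=T_K$ and $T=\emptyset$ gives the following.

\begin{Corollary}\label{cor}
Let $S_0$ be a finite set of at least two tame primes.
\begin{enumerate}
\item[(i)] If $S_0\cap T_K=\emptyset$, then $G_{K,S_0\cup S_1}^{T_K}$ has
cohomological dimension $2$ and deficiency $d'_K$ for some set $S_1$ of
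$2+2d'_K$ tame primes.
\item[(ii)] The group $G_{K,S_0\cup S_1}^{\emptyset}$ has cohomological dimension
$2$ and deficiency $r_K$ for some set $S_1$ of $2+2d'_K$ tame primes.
\end{enumerate}
\end{Corollary}

Part (i) is the main theorem of~\cite{FHL} (Theorem~1 there, restated and proved
in their Section~3). Part (ii) says that the same number of primes suffices with
no splitting condition. We do not reprove the other results of~\cite{FHL}, on
linking data and graded Lie algebras.

The idea is to cut $S_0$ into two nonempty parts and to add $e_T+1$ primes to
each. This is done so that there are characters $\alpha$ and $\beta$, with
$\alpha$ locally nonzero exactly on the first enlarged part and $\beta$ exactly
on the second. Then $\alpha\cup\beta$ vanishes locally for a trivial reason. Each
part carries the ramification needed to reach the local groups $H^2(K_v)$ of the
other part by cup products with $\alpha$ or $\beta$. We never need to know how the
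primes of $S_0$ are linked to one another.

Several ingredients come from earlier work. The cup-product criterion is due to
Labute and Schmidt, and checking it through local components is the method
of~\cite[\S\S5--6]{Schmidt10}. For $K=\Q$, the criterion is the tool
of~\cite{FG}, and a remark in~\cite[\S3]{FHL} applies it to the span of two
characters, starting from the realization theorem for linking data. Our
auxiliary primes come from the governing field method of Gras and
Munnier~\cite{GM}. What we add is the symmetric construction just described,
which treats all $K$ and $T$ at once.

We prove both the criterion and the existence of the auxiliary primes. The
results we quote are all in textbooks: class field theory, Chebotarev's theorem,
the Shafarevich--Koch count of generators and relations, and the basic facts on
presentations of pro-$p$ groups.

\subsection*{A numerical example}
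For $K=\Q$, $p=3$ and $S_0=\{7,13,19,37\}$, the example of~\cite{FHL} has
$S_1=\{10639,826093\}$. Our construction allows $S_1=\{163,313\}$.

\subsection*{Organization of the paper}
Section~\ref{sec:groups} proves the cup-product criterion by a direct induction.
Section~\ref{sec:arith} constructs characters ramified at a single prime.
Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and the example is
checked in Section~\ref{sec:example}.

\section{Group theoretic preliminaries}\label{sec:groups}

\subsection{Presentations}\label{ssec:pres}
We recall some standard facts from \cite[Chapter~7]{Koch} and
\cite[\S3.9]{NSW}. Let $G$ be a finitely presented pro-$p$ group and
$\chi_1,\dots,\chi_d$ a basis of $H^1(G)$. Take a minimal presentation with
generators $g_1,\dots,g_d$ dual to this basis and relations
$\rho_1,\dots,\rho_r$. Putting $g_i=1+X_i$, expand the relations in
$\mathcal F=\F_p\langle\!\langle X_1,\dots,X_d\rangle\!\rangle$:
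\[
 \rho_k-1=\sum_j f_{kj}X_j,\qquad
 f_{kj}=\sum_i c_{ijk}X_i+(\text{terms of degree}\geq2).
\]
By \cite[Proposition~3.9.13]{NSW}, we can identify $H^2(G)$ with $\F_p^r$ so that
\begin{equation}\label{eq:cup}
 \chi_i\cup\chi_j=(c_{ij1},\dots,c_{ijr}).
\end{equation}
The algebra $\Lambda=\F_p[[G]]$ is the quotient of $\mathcal F$ by the closed
two-sided ideal $\mathfrak r$ generated by the $\rho_k-1$. There is an exact
sequence of left $\Lambda$-modules
\begin{equation}\label{eq:res}
 \Lambda^r\xrightarrow{\partial_2}\Lambda^d\xrightarrow{\partial_1}\Lambda
 \to\F_p\to0,\qquad
 \partial_1x=\sum_jx_jX_j,\quad(\partial_2y)_j=\sum_ky_kf_{kj}.
\end{equation}
For exactness at $\Lambda^d$, note that
$\mathfrak r=\sum_k\mathcal F(\rho_k-1)+\sum_j\mathfrak rX_j$ and compare the
left coefficients of each $X_j$.

\subsection{The cup-product criterion}
For subspaces $W,W'$ of $H^1(G)$, we write $W\cdot W'$ for the span of the cup
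products $\chi\cup\chi'$ with $\chi\in W$ and $\chi'\in W'$. The next statement
is due to Labute and Schmidt; see \cite{Labute}, \cite[Theorem~5.5]{Schmidt07}
and \cite[Theorem~6.2]{Schmidt10}. It is usually deduced from the theory of
strongly free sequences. The induction below replaces that theory; it is in the
spirit of Anick's criterion on monomials without overlaps \cite{Anick,Forre}.

\begin{prop}\label{criterion}
Let $G$ be a finitely presented pro-$p$ group. If a subspace $W$ of $H^1(G)$
satisfies $W\cdot W=0$ and $H^1(G)\cdot W=H^2(G)$, then $\cd\,G\leq2$.
\end{prop}

\begin{proof}
Choose the basis above so that $\chi_1,\dots,\chi_s$ span $W$, and let
$\pi\colon\Lambda^d\to\Lambda^s$ be the projection to the first $s$ coordinates.
Let $I=\sum_j\Lambda X_j$ be the augmentation ideal. For a tuple $x$ over
$\Lambda$, let $\omega(x)$ be the supremum of the $n$ such that all entries of $x$
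lie in $I^n$. It is finite unless $x=0$, and both $\partial_1$ and $\partial_2$
raise it by at least $1$. We claim that for all $n\geq0$:
\begin{enumerate}
\item[$(\mathrm a_n)$] if $x\in\ker\pi$ and $\omega(x)=n$, then
$\omega(\partial_1x)=n+1$;
\item[$(\mathrm b_n)$] if $y\in\Lambda^r$ and $\omega(y)=n$, then
$\omega(\pi\partial_2y)=n+1$.
\end{enumerate}

Assume $(\mathrm a_n)$, and let $\omega(y)=n$. For $j\leq s$, put
$z_j=(\sum_kc_{ijk}y_k)_i\in\Lambda^d$, so that
$(\partial_2y)_j\equiv\partial_1z_j\pmod{I^{n+2}}$. By \eqref{eq:cup}, the first
hypothesis gives $z_j\in\ker\pi$. The second shows that every $y_k$ is an
$\F_p$-linear combination of entries of $z_1,\dots,z_s$, so $\omega(z_j)=n$ for
some $j\leq s$. Applying $(\mathrm a_n)$ to this $z_j$ gives $(\mathrm b_n)$.

Now assume $(\mathrm b_m)$ for all $m<n$, which is no condition when $n=0$.
Suppose that $x$ violates $(\mathrm a_n)$. Then $\partial_1x$ lies in
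$I^{n+2}=\sum_jI^{n+1}X_j$, so by \eqref{eq:res} we can write $x=x'+\partial_2y$
with $\omega(x')\geq n+1$. As $\pi\partial_2y=-\pi x'$, the statements
$(\mathrm b_m)$ force $\omega(y)\geq n$. Hence $\omega(x)\geq n+1$, a
contradiction.

The claim follows by induction. In particular $\partial_2$ is injective, so
\eqref{eq:res} is a free resolution of $\F_p$ of length at most $2$.
\end{proof}

\section{Characters with prescribed local behavior}\label{sec:arith}

A \emph{character} is an element $\chi$ of $H^1(K)=\Hom(\Gal(\overline K/K),\F_p)$.
It is \emph{split} at a prime $v$ if its restriction $\chi_v\in H^1(K_v)$ is zero,
and \emph{inert} at $v$ if $\chi_v$ is unramified and nonzero. Thus
$H^1(G_{K,S}^T)$ consists of the characters unramified outside $S$ and split
at~$T$.

\subsection{Classical facts}
If $v$ is tame, then $H^1(K_v)$ has dimension $2$ and $H^2(K_v)\simeq\F_p$. The
cup product is nondegenerate by local duality \cite[Theorem~7.2.6]{NSW}, and
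alternating because $p$ is odd. Therefore
\begin{equation}\label{eq:local}
 \chi_v\cup\psi_v\neq0\iff\chi_v\text{ and }\psi_v\text{ are linearly independent}.
\end{equation}
So the product vanishes if both characters are unramified at $v$, and it is
nonzero if one is inert and the other ramified.

Write $\nu_v$ for the normalized valuation at $v$, and put
\[
 V_S^T=\{x\in K^\times: x\in K_v^{\times p}\text{ for }v\in S,\
 p\mid\nu_v(x)\text{ for }v\notin T\}/K^{\times p},\qquad V^T=V^T_\emptyset.
\]
The group $V^T$ is an extension of $\cl_T(K)[p]$ by the $T$-units modulo $p$-th
powers, so $\dim V^T=e_T$ by the unit theorem. We use the following case of the
formulas of Shafarevich and Koch; see \cite[\S10.7]{NSW}, or
\cite[Theorem~3.6 and Lemma~2.2]{Schmidt10}.

\begin{prop}\label{SK}
Let $S$ and $T$ be disjoint finite sets of primes, with $S$ tame. If $V_S^T=0$,
then $h^1(G_{K,S}^T)=|S|-r_K-|T|$ and $h^2(G_{K,S}^T)\leq|S|$.
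\end{prop}

\subsection{Auxiliary primes}
The next two lemmas are a form of the governing field argument of~\cite{GM}.
Close variants appear in \cite[\S5]{Schmidt10}, \cite[\S2]{MS} and
\cite[\S2.3]{FHL}. In both lemmas, $L/K$ is a finite abelian $p$-extension and
$\sigma$ is any element of $\Gal(L/K)$.

\begin{lemm}\label{cheb}
Let $E$ be a finite subgroup of $K^\times/K^{\times p}$ and $f\in\Hom(E,\F_p)$.
There are infinitely many tame primes $a$, unramified in $L$ with Frobenius
$\sigma$, such that the map $E\to K_a^\times/K_a^{\times p}$ has kernel $\ker f$.
\end{lemm}

\begin{proof}
If $x\in K^\times$ is not a $p$-th power, then $K(\sqrt[p]x)/K$ has degree $p$ and
is not Galois, since $\zeta_p\notin K$. So $x$ is not a $p$-th power in the abelian
extension $L'=L(\zeta_p)$ of $K$. For $M=L'(\sqrt[p]E)$, Kummer theory thus gives
$\Gal(M/L')\simeq\Hom(E,\mu_p)$. As $L\cap K(\zeta_p)=K$, we can therefore extend
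$\sigma$ to an automorphism of $M$ that fixes $\zeta_p$ and multiplies $\sqrt[p]x$
by $\zeta_p^{f(x)}$ for all $x\in E$. By Chebotarev's theorem, it is a Frobenius
element at infinitely many primes $a\nmid p$ unramified in $M$. These primes have
the required properties.
\end{proof}

\begin{lemm}\label{char}
Let $P\subseteq\Sigma$ be finite sets of primes. There are a tame prime
$a\notin\Sigma$, unramified in $L$ with Frobenius $\sigma$, and a character
$\alpha$ that is ramified exactly at $a$, inert at $P$, and split at
$\Sigma\setminus P$.
\end{lemm}

\begin{proof}
Choose $a\notin\Sigma$ by Lemma~\ref{cheb}, with $E=V^\Sigma$ and
$f(x)=\sum_{v\in P}\nu_v(x)\bmod p$. Let $U_a$ be the unit group of $K_a$. The
image of $E$ in $K_a^\times/K_a^{\times p}$ lies in the line $U_a/U_a^p$. By the
choice of $a$, some isomorphism $\lambda\colon U_a/U_a^p\to\F_p$ satisfies
$\lambda(x)=f(x)$ for all $x\in E$.

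Let $J$ be the id\`ele group of $K$, and $\mathcal U$ the open subgroup of
id\`eles that are units at all primes outside $\Sigma$. Define
\[
 \varepsilon\colon\mathcal U\to\F_p,\qquad
 \varepsilon(u)=\sum_{v\in P}\nu_v(u_v)-\lambda(u_a).
\]
If $u=xz^p\in\mathcal U$ with $x\in K^\times$ and $z\in J$, then $x\in E$ and
$\varepsilon(u)=f(x)-\lambda(x)=0$. So $\varepsilon$ defines a linear form on a
subspace of the $\F_p$-vector space $J/K^\times J^p$. Extend it linearly to the
whole space. The result is continuous on $J$, because $\mathcal U$ is open. Class
field theory turns it into a character $\alpha$, whose local behavior is read off
from the formula for $\varepsilon$.
\end{proof}

\section{Cohomological dimension of $G_{K,S}^T$}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a finite tame set $X$ disjoint from $T$, write $H_X=H^1(G_{K,X}^T)$.

\smallskip
\emph{Step 1: two parts.}
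Apply Lemma~\ref{cheb} with $L=K$ and $E=V^T$, letting $f$ run through a basis of
$\Hom(V^T,\F_p)$. This gives a set $A$ of $e_T$ tame primes outside $S_0\cup T$
with $V_A^T=0$. In the same way, choose a second such set $B$, disjoint from $A$.
Write $S_0=P_0\amalg Q_0$ with both parts nonempty, and put
\[
 P=P_0\cup A,\qquad Q=Q_0\cup B.
\]
Then $V_P^T=V_Q^T=0$. By Proposition~\ref{SK}, we have
$\dim H_Q=|Q_0|+e_T-r_K-|T|\geq1$, and $\dim H_{Q\cup\{v\}}=\dim H_Q+1$ for
$v\in P$. The same holds with $P$ and $Q$ exchanged. So we can fix nonzero
characters $\psi_P\in H_P$ and $\psi_Q\in H_Q$, and characters
\[
 \chi_v\in H_{Q\cup\{v\}}\quad(v\in P),\qquad
 \chi_v\in H_{P\cup\{v\}}\quad(v\in Q),
\]
with $\chi_v$ ramified at $v$.

\smallskip
\emph{Step 2: two characters.}
Apply Lemma~\ref{char} to $P\subseteq P\cup Q\cup T$, with $L$ the field cut out by
$\psi_Q$ and $\sigma\neq1$. We obtain a prime $a$ and a character $\alpha$. The
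characters $\psi_P$ and $\alpha$ are linearly independent, since $\psi_P\neq0$ and
only $\alpha$ is ramified at $a$. So the field they cut out has an automorphism
$\sigma$ with $\psi_P(\sigma)\neq0$ and $\alpha(\sigma)=0$. With this field and this
$\sigma$, apply Lemma~\ref{char} to $Q\subseteq P\cup Q\cup T\cup\{a\}$. We obtain a
prime $b$ and a character $\beta$. Both $\alpha$ and $\beta$ are split at $T$, and
\begin{equation}\label{eq:table}
 \begin{array}{c|cc|cc}
  &P&a&Q&b\\ \hline
  \alpha&\text{inert}&\text{ramified}&\text{split}&\text{split}\\
  \beta&\text{split}&\text{split}&\text{inert}&\text{ramified}
 \end{array}
 \qquad\quad
 \begin{array}{l}
  \psi_Q\text{ is inert at }a,\\
  \psi_P\text{ is inert at }b.
 \end{array}
\end{equation}
Put $S_1=A\cup B\cup\{a,b\}$, a set of $2+2e_T$ primes. Let $S=S_0\cup S_1$ and
$G=G_{K,S}^T$, and let $W\subseteq H^1(G)$ be the span of $\alpha$ and $\beta$.

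\smallskip
\emph{Step 3: cup products.}
Consider the localization map
\[
 \loc\colon H^2(G)\to\bigoplus_{v\in S}H^2(K_v)\simeq\F_p^S.
\]
By \eqref{eq:local} and \eqref{eq:table}, the vector $\loc(\psi_Q\cup\alpha)$ is
nonzero at $a$ and zero elsewhere. For $v\in P$, the vector
$\loc(\chi_v\cup\alpha)$ is nonzero at $v$ and zero outside $\{v,a\}$. These vectors
span $\F_p^{P\cup\{a\}}$. Symmetrically, $\loc(\psi_P\cup\beta)$ and the
$\loc(\chi_v\cup\beta)$ for $v\in Q$ span $\F_p^{Q\cup\{b\}}$. Hence $\loc$ maps
$H^1(G)\cdot W$ onto $\F_p^S$. But $h^2(G)\leq|S|$ by Proposition~\ref{SK}. So $\loc$
is an isomorphism and $H^1(G)\cdot W=H^2(G)$.

At each $v\in S$, one of $\alpha_v$ and $\beta_v$ is zero. By \eqref{eq:local} we get
$\loc(W\cdot W)=0$, and so $W\cdot W=0$. Proposition~\ref{criterion} now gives
$\cd\,G\leq2$, with equality because $h^2(G)=|S|>0$. Finally,
$h^1(G)=|S|-r_K-|T|$ by Proposition~\ref{SK}, so the deficiency is $r_K+|T|$.
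\end{proof}

\section{A numerical example}\label{sec:example}

Let $K=\Q$, $p=3$ and $T=\emptyset$, so that $A=B=\emptyset$. Cut
$S_0=\{7,13,19,37\}$ into $P=\{7,19\}$ and $Q=\{13,37\}$, and take $a=163$ and
$b=313$. Let $\alpha$, $\beta$, $\psi_P$ and $\psi_Q$ be cubic characters of
conductors $163$, $313$, $7$ and $13$. A cubic character of prime conductor $\ell$
is split at $v\neq\ell$ exactly when $v^{(\ell-1)/3}\equiv1\pmod\ell$. We have
\[
 \begin{array}{c|ccc|ccc}
  v&7&19&163&13&37&313\\ \hline
  v^{54}\bmod163&104&58&0&1&1&1\\
  v^{104}\bmod313&1&1&1&214&214&0
 \end{array}
\]
Moreover $163\equiv7$ is not a cube modulo $13$, and $313\equiv5$ is not a cube
modulo $7$. So \eqref{eq:table} holds. By Step~3, the group $G_{\Q,S}^\emptyset$
has cohomological dimension $2$ for $S=\{7,13,19,37,163,313\}$.

\begin{thebibliography}{99}

\bibitem{Anick}
D.~Anick, \emph{Non-commutative graded algebras and their Hilbert series},
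J.~Algebra \textbf{78} (1982), 120--140.

\bibitem{FHL}
J.~Feuerpfeil, O.~Hamza and D.~Lim, \emph{Tame Galois groups, linking numbers and
mildness}, arXiv:2606.01083 (2026).

\bibitem{Forre}
P.~Forr\'e, \emph{Strongly free sequences and pro-$p$-groups of cohomological
dimension~$2$}, J.~Reine Angew. Math. \textbf{658} (2011), 173--192.

\bibitem{FG}
P.~Forr\'e and J.~G\"artner, \emph{A remark on the existence of $K(\pi,1)$'s over
the rationals}, preprint (2009),
\url{https://www.mathi.uni-heidelberg.de/~gaertner/research/kpi1_rational.pdf}.

\bibitem{GM}
G.~Gras and A.~Munnier, \emph{Extensions cycliques $T$-totalement ramifi\'ees},
Publ. Math. Besan\c con (1998).

\bibitem{Koch}
H.~Koch, \emph{Galois theory of $p$-extensions}, Springer, 2002.

\bibitem{Labute}
J.~Labute, \emph{Mild pro-$p$-groups and Galois groups of $p$-extensions of $\Q$},
J.~Reine Angew. Math. \textbf{596} (2006), 155--182.

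\bibitem{MS}
C.~Maire and K.~Sankara, \emph{On $S$-split $p$-Hilbert class field towers with
prescribed Galois groups}, arXiv:2508.07946 (2025).

\bibitem{NSW}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields},
2nd ed., Springer, 2008.

\bibitem{Schmidt07}
A.~Schmidt, \emph{Rings of integers of type $K(\pi,1)$}, Doc. Math. \textbf{12}
(2007), 441--471.

\bibitem{Schmidt10}
A.~Schmidt, \emph{\"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer
Kurven}, J.~Reine Angew. Math. \textbf{640} (2010), 203--235. Numbering as in the
English version, arXiv:0806.1863.

\end{thebibliography}

\end{document}
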